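\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\Sym}{Sym}

\title{Comparing Legendrian links by means of linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dynnikov and Prasolov that equivalence
of Legendrian links in the standard contact three-sphere is decidable. The
commutation theory for moves of rectangular diagrams is replaced by two
elementary arguments. A rectangular diagram can be read off from its linking
numbers with an array of auxiliary unknots, and these unknots can be brought to
their simplest form by removing bigons from annuli.
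\end{abstract}

\maketitle

\section{Introduction}

The classification of Legendrian links in the three-sphere has been a central
problem of contact topology since the work of D.\,Bennequin~\cite{ben}. Convex
surfaces solve it for particular link types~\cite{EF,EH}, and algebraic
invariants distinguish many further pairs~\cite{che,OST}. A general decision
procedure came from a different source, rectangular diagrams. It was found by
I.\,Dynnikov and V.\,Shastin~\cite{DS} for knots without symmetries, and by
I.\,Dynnikov and M.\,Prasolov~\cite{DP26} for all links.

These works exploit the fact that a rectangular diagram~$R$ defines a
link~$\widehat R$ that is Legendrian both for the standard contact
structure~$\xi_+$ and for its mirror image~$\xi_-$. The two Legendrian types are
denoted by~$\mathscr L_+(R)$ and~$\mathscr L_-(R)$. The plan of~\cite{DP26} is to
stabilize the given diagrams, keeping~$\mathscr L_+$, until every isotopy between
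them can be made $\xi_-$-Legendrian. After that, $\xi_+$-Legendrian equivalence
is detected by exchange moves, and these can be searched in finite time.

We keep this plan and change the way it is carried out. The key statement is the
following. In it, $\Sigma(R)$ is the set of diagrams obtained from~$R$ by eight
obvious symmetries, and a morphism is an isotopy class of homeomorphisms of
pairs. Precise definitions are given in Sections~\ref{diagrams-sec}
and~\ref{morphisms-sec}.

\begin{theo}\label{exchange-th}
Let~$R_1$ and~$R_2$ be rectangular diagrams of non-split links. Suppose that some
morphism from~$\widehat R_1$ to~$\widehat R_2$ is induced both by a
$\xi_+$-Legendrian isotopy and by a $\xi_-$-Legendrian isotopy. Then~$R_2$ is
exchange equivalent to a diagram from~$\Sigma(R_1)$.
\end{theo}

A sharper version, without the symmetries, is obtained in~\cite{DP26} by adapting
the main argument of~\cite{DS}, which rests in turn on the extensive theory
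of~\cite{DP21}. The weaker version has a short direct proof, and it is enough for
the theorem of Dynnikov and Prasolov in full generality.

\begin{theo}\label{main-th}
It is algorithmically decidable, for arbitrary rectangular diagrams of
links~$R_1$ and~$R_2$, whether~$\mathscr L_+(R_1)=\mathscr L_+(R_2)$.
\end{theo}

To prove Theorem~\ref{exchange-th}, we add to~$R_1$ many unknots with four
vertices each, so that linking numbers alone determine the diagram. The two
isotopies carry these unknots to two links in the complement
of~$\widehat R_2$, one as simple as possible for~$\xi_+$ and the other
for~$\xi_-$. We join these links by annuli and remove bigons from the annuli. This
changes~$R_2$ only by exchange moves, and it ends with four-vertex unknots again.
Their linking numbers then identify the diagram.

No result of~\cite{DP13,DP21,DS,DP26} is used. From the theory of rectangular
diagrams of surfaces we take only the fact that a surface can be isotoped to
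rectangular position~\cite{DP17}. We also need generators of the symmetry group
of a link. In~\cite{DP26} they are found by reworking Matveev's construction of
hierarchies. Here they are assembled from the pieces of the JSJ-decomposition,
and the known three-manifold algorithms are applied unchanged. We do not discuss
complexity, or the extension to transverse links given in~\cite{DP26}.

Several ideas besides the overall plan are borrowed. Joining two links by annuli
after stabilizations of opposite types, and then simplifying the annuli, is the
method of D.\,LaFountain and W.\,Menasco~\cite{LM}, which is close to that
of~\cite{DP13}. Our removal of a bigon is an exchange move followed by a wrinkle
reduction in the sense of~\cite{DP21}. It descends from the elimination of
two-valent vertices in~\cite{BM,crom,dyn}. Section~\ref{linking-sec} uses
T.\,Gallai's forcing argument for transitive orientations~\cite{gal} and is
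similar in spirit to the study of skew lines through linking
numbers~\cite{BG}. The piece-by-piece treatment of symmetries follows the pattern
of~\cite{joh,bud,kup}. To our knowledge, the use of auxiliary unknots to compare
rectangular diagrams is new.

Sections~\ref{diagrams-sec} and~\ref{morphisms-sec} contain the definitions and
the facts about stabilizations. In Section~\ref{linking-sec}, we recover a diagram
from linking numbers. In Section~\ref{annuli-sec}, we simplify annuli and prove
Theorem~\ref{exchange-th}. The algorithm is presented in
Section~\ref{algorithm-sec}. It relies on Theorem~\ref{gen-th}, a purely
topological statement proved in Section~\ref{generators-sec}.

\section{Rectangular diagrams and the two contact structures}\label{diagrams-sec}

All links are oriented and have numbered components, and all equivalences respect
these data. On the unit sphere~$\mathbb S^3\subset\mathbb C^2$ we use the coordinates
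$$(z_1,z_2)=\bigl(\cos(\pi\tau/2)e^{i\varphi},\,\sin(\pi\tau/2)e^{i\theta}\bigr),
\qquad(\theta,\varphi)\in\mathbb T^2,\quad\tau\in[0;1],$$
and we put
$$\xi_\pm=\ker\bigl(\sin^2(\pi\tau/2)\,d\theta\pm\cos^2(\pi\tau/2)\,d\varphi\bigr).$$
The Thurston--Bennequin number of a $\xi_\pm$-Legendrian knot is denoted
by~$\tb_\pm$. For~$\xi_-$, the classical invariants, fronts, and stabilizations are
defined by passing to the mirror image.

\emph{A level} is a meridian~$\{\theta\}\times\mathbb S^1$ or a
longitude~$\mathbb S^1\times\{\varphi\}$ of~$\mathbb T^2$. Meridians correspond to
points of the circle~$\tau=1$, and longitudes to points of the circle~$\tau=0$. A
point~$v\in\mathbb T^2$ defines an arc~$\widehat v\subset\mathbb S^3$, along
which~$(\theta,\varphi)=v$ and~$\tau$ grows from~$0$ to~$1$.

\begin{defi}
\emph{A cycle} is a finitely supported function~$z:\mathbb T^2\to\mathbb Z$ that sums
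to zero along every level. It defines the $1$-cycle
$\widehat z=\sum z(v)\,\widehat v$. \emph{A rectangular diagram}, or just \emph{a
diagram}, is a cycle~$R$ whose support consists of points with values~$\pm1$, at
most two on each level, together with a numbering of the components of the
link~$\widehat R$. These points are the \emph{vertices} of~$R$, and their number
is~$|R|$. Two vertices on a meridian or on a longitude form a \emph{vertical} or a
\emph{horizontal edge}, respectively.
\end{defi}

The usual planar picture of~$\widehat R$ is obtained by cutting the torus open and
drawing the edges, with the vertical ones on top. Diagrams are \emph{combinatorially
equivalent} if they differ by orientation-preserving reparametrizations of~$\theta$
and~$\varphi$. \emph{An exchange move} transposes two neighboring horizontal edges
whose ends have four distinct $\theta$-coordinates forming non-interlacing pairs,
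or does the same with vertical edges. These two operations generate \emph{exchange
equivalence}. It is decidable, since it preserves~$|R|$.

We denote by~$\Sigma(R)$ the set of diagrams obtained from~$R$ by the group of order
eight generated by
\begin{equation}\label{sym-eq}
(\theta,\varphi)\mapsto(\varphi,\theta),\qquad
(\theta,\varphi)\mapsto(-\theta,-\varphi),\qquad R\mapsto-R.
\end{equation}
The corresponding links are the images of~$\widehat R$, taken with either orientation,
under the four isometries generated by~$(z_1,z_2)\mapsto(z_2,z_1)$ and complex conjugation.

We write~$[x;y]$ for the positively oriented arc of~$\mathbb S^1$ from~$x$ to~$y$.
For a rectangle~$r=[\theta_1;\theta_2]\times[\varphi_1;\varphi_2]$, we call the
corners~$(\theta_1,\varphi_1)$ and~$(\theta_2,\varphi_2)$ \emph{positive}, and the other
two \emph{negative}. With these signs the corners form a diagram~$\partial r$. Such
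diagrams are called \emph{squares}. Every diagram with four vertices is a square.

The unknot~$\widehat{\partial r}$ bounds a disc whose interior projects
homeomorphically onto the interior of~$r$. Hence, for a cycle~$z$ sharing no level
with~$\partial r$, we have
\begin{equation}\label{lk-eq}
\langle z,\partial r\rangle=\sum_{v\in r}z(v).
\end{equation}
Here~$\langle\,,\rangle$ is the linking number, whose overall sign we choose to fit this formula.

The link~$\widehat R$ is tangent to both~$\xi_+$ and~$\xi_-$, but it has corners. Near
a corner it is, in suitable Darboux coordinates, the $1$-jet graph of a $C^1$
function. We round the corner by smoothing this function inside a small box, and we
apply all Legendrian notions to the rounded link. This causes no difficulty when a
second Legendrian link is present. Indeed, take the rounded arc as the $x$-axis. The
flow of the contact field~$y\partial_y+z\partial_z$, with its Hamiltonian cut off
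outside the box, preserves the rounded link and expels the second link from the
box. The corner can then be restored. With this understanding we freely use the
extension of Legendrian isotopies to ambient contact isotopies~\cite[Section~2.6]{Ge}.

We need three standard facts; see~\cite{OST,NT} and~\cite[Section~3]{DP17}.

\begin{itemize}
\item[(F1)]
The types~$\mathscr L_\pm(R)$ of~$\widehat R$ are invariant under exchange
equivalence. Every component~$C$ of~$R$ satisfies $\tb_+(C)+\tb_-(C)=-|C|/2$. A
square has~$\tb_\pm=-1$.
\item[(F2)]
\emph{A type~I stabilization} replaces a vertex that is a positive corner of a tiny
rectangle by the other three corners. It preserves~$\mathscr L_+$ and
stabilizes~$\mathscr L_-$, and either sign of stabilization can be obtained.
\emph{Type~II stabilizations} use a negative corner and have the mirror effect. All
this takes place in a thin tubular neighborhood of the link.
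\item[(F3)]
Let~$X$ be a diagram. Any $\xi_+$- or $\xi_-$-Legendrian link disjoint
from~$\widehat X$ is Legendrian isotopic in~$\mathbb S^3\smallsetminus\widehat X$ to a
link~$\widehat Y$ such that~$X\cup Y$ is a diagram.
\end{itemize}

Fact~(F3) is proved by the usual staircase approximation. A generic Legendrian link
projects to a front in~$\mathbb T^2$ with slope $\mp\tan^2(\pi\tau/2)$. One deforms this
front to a fine staircase in which the steeper branch at each crossing is vertical.
The front misses the finite set~$X$, and the deformation stays close to the front, so
the link never meets~$\widehat X$.

\section{Morphisms and stabilizations}\label{morphisms-sec}

As usual in dimension three, we pass freely between the smooth, PL, and topological categories.

\begin{defi}
\emph{A morphism} from a link~$L_1$ to a link~$L_2$ is an isotopy class of
orientation-preserving homeomorphisms $(\mathbb S^3,L_1)\to(\mathbb S^3,L_2)$ respecting
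the orientations and numbering of components. The morphisms from~$L$ to itself form the
group~$\Sym(L)$. An isotopy of links induces a morphism through its ambient extension.
A morphism induced by a $\xi$-Legendrian isotopy is called \emph{$\xi$-Legendrian}.
\end{defi}

A Legendrian stabilization of~$L$ is a core of a tubular neighborhood of~$L$, so we
identify its morphisms with those of~$L$. Legendrian morphisms are closed under
composition and inversion. They remain Legendrian when the source and the target
undergo the same stabilizations.

Two isotopic Legendrian knots in any contact three-manifold have Legendrian isotopic
stabilizations. This is due to D.\,Fuchs and S.\,Tabachnikov~\cite{FT} for~$\mathbb R^3$,
and to F.\,Ding and H.\,Geiges~\cite{DG} in general. We use it in the following form.

\begin{lemm}\label{ft-lem}
Let~$L_t$, $t\in[0;1]$, be an isotopy of links in an open set~$U\subset\mathbb S^3$, with~$L_0$
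and~$L_1$ being $\xi_-$-Legendrian. Then some stabilizations of~$L_0$ and~$L_1$ are joined
by a $\xi_-$-Legendrian isotopy in~$U$ that induces the same morphism as~$L_t$.
\end{lemm}

\begin{proof}
Choose $0=t_0<\ldots<t_k=1$ and open tubular neighborhoods $V_1,\ldots,V_k\subset U$ such
that~$L_t$ is a core of~$V_j$ for~$t\in[t_{j-1};t_j]$. After a $C^0$-small change of the
isotopy, all the links~$L_{t_j}$ are Legendrian. Apply the theorem just quoted in each
solid torus of~$V_j$. This gives a Legendrian isotopy in~$V_j$ between stabilizations
of~$L_{t_{j-1}}$ and~$L_{t_j}$. It induces the same morphism as the original one, because
both are supported in~$V_j$ and the complement of a core in a solid torus is a collar.
After further stabilizations these~$k$ isotopies can be concatenated.
\end{proof}

\begin{theo}\label{gen-th}
There is an algorithm that takes two non-split links~$L_1$ and~$L_2$, each having a knotted
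component, and decides whether they are isotopic. If they are, it produces PL
homeomorphisms representing a morphism $g_0:L_1\to L_2$ and generators $g_1,\ldots,g_k$
of~$\Sym(L_1)$.
\end{theo}

We postpone the proof to Section~\ref{generators-sec}.

\begin{prop}\label{stab-prop}
Let~$R_1$ and~$R_2$ be diagrams of isotopic non-split links having a knotted component.
One can algorithmically find diagrams~$R_i'$, obtained from~$R_i$ by type~I
stabilizations, such that every morphism from~$\widehat R_1'$ to~$\widehat R_2'$ is
$\xi_-$-Legendrian.
\end{prop}

\begin{proof}
Take $g_0,\ldots,g_k$ from Theorem~\ref{gen-th}. By Lemma~\ref{ft-lem}, each~$g_j$ becomes
$\xi_-$-Legendrian after its source and target are stabilized. For~$j\geqslant1$, the source
and the target receive the same stabilizations, as one sees by comparing the classical
invariants of their components. Hence there are stabilizations~$L_i'$ of~$\widehat R_i$ for
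which $g_0:L_1'\to L_2'$ and all $g_j:L_1'\to L_1'$ are $\xi_-$-Legendrian. Then so is every
morphism from~$L_1'$ to~$L_2'$.

Such stabilizations can be found by exhaustive search. A generic Legendrian isotopy is a
finite sequence of moves of fronts~\cite{swi}, from which one computes the induced
isomorphism of link groups. By Waldhausen's theorem~\cite[Section~7]{wal}, two morphisms
between our links coincide if and only if the isomorphisms they induce differ by a
conjugation. When this is so, a search through conjugating words and consequences of the
relations confirms it. So we enumerate stabilizations, sequences of moves, and such
confirmations until all the~$g_j$ are realized. Finally, we perform the corresponding
type~I stabilizations on~$R_1$ and~$R_2$, using~(F2).
\end{proof}

\section{Recovering a diagram from linking numbers}\label{linking-sec}

\begin{prop}\label{probe-prop}
Every diagram~$R$ is a part of a diagram~$R\cup K$, where~$K$ consists of two or more
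pairwise linked squares, with the following property. Let~$R'\cup K'$ be a diagram such that
\begin{enumerate}
\item $R'$ represents a non-split link, $|R'|=|R|$, and~$K'$ consists of squares;
\item the components of~$R'$ and~$K'$ are numbered as those of~$R$ and~$K$, and all
pairwise linking numbers of components are the same as in~$R\cup K$.
\end{enumerate}
Then~$R'$ is combinatorially equivalent to a diagram from~$\Sigma(R)$.
\end{prop}

\begin{proof}
For~$p=(\alpha,\beta)$, put $Q(p)=\partial\bigl([\alpha;\alpha+\pi]\times[\beta;\beta+\pi]\bigr)$.
Call a pair of points~$p,q\in[0;\pi)^2$ \emph{rising} or \emph{falling} if the segment~$pq$
has positive or negative slope, respectively. By~\eqref{lk-eq}, the
number~$\langle Q(p),Q(q)\rangle$ is~$1$ for a rising pair and~$-1$ for a falling one.

Let~$|R|=2n$, $N=(n+1)^2$, and~$\varepsilon=1/(3N)$. Consider the slightly rotated square array
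$$p_{ij}=\frac\pi{N+1}\,(i+\varepsilon j,\ j-\varepsilon i)\in(0;\pi)^2,\qquad1\leqslant i,j\leqslant N,$$
and let~$K$ consist of~$Q(0,0)$ and all the~$Q(p_{ij})$. The points with a fixed~$i$ span a
narrow vertical strip, and those with a fixed~$j$ span a narrow horizontal strip. Divide
each of these two families of disjoint strips into~$n+1$ groups of~$n+1$ consecutive strips.
The statement is invariant under combinatorial equivalence. So we may assume
that~$R\subset(0;\pi)^2$ and that each gap between consecutive groups contains exactly one
edge of~$R$ parallel to the strips.

\smallskip
\emph{First we bring~$K'$ to the form of~$K$.}
Any two squares of~$K'$ are linked. By~\eqref{lk-eq}, their pairs of $\theta$-coordinates
interlace, and so do their pairs of $\varphi$-coordinates. After a reparametrization, all
these pairs are antipodal, and the square corresponding to~$Q(0,0)$ is~$Q(0,0)$. The other
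squares have linking number~$1$ with it, so they have the form~$Q(p_{ij}')$
with~$p_{ij}'\in(0;\pi)^2$. Corresponding pairs of points in the two arrays are both rising
or both falling.

Call a pair \emph{kept} if its two points come in the same order from left to right in both
arrays, and \emph{flipped} otherwise. Call two rising pairs~$\{p,q\}$ and~$\{p,r\}$
\emph{tied} if~$\{q,r\}$ is falling. In this case~$q$ and~$r$ lie on the same side of~$p$, in
either array. So tied pairs are both kept or both flipped.

The rising pairs are the pairs~$\{p_{ij},p_{kl}\}$ with~$j<l$ and~$i\leqslant k$. Points with
the same second index form a falling pair. Hence, for fixed~$j<l$, every rising pair is
connected by ties to~$\{p_{1j},p_{kl}\}$ and then to~$\{p_{1j},p_{Nl}\}$. For~$j<l<m$, the
pair~$\{p_{1j},p_{2l}\}$ is tied to~$\{p_{1j},p_{1m}\}$, and~$\{p_{2j},p_{2m}\}$ is tied
to~$\{p_{1l},p_{2m}\}$. Thus all rising pairs are connected by ties, and so they are all kept
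or all flipped. The same argument applies to falling pairs, because a quarter turn preserves
the array~$(p_{ij})$ and interchanges the two kinds of pairs.

The first two symmetries in~\eqref{sym-eq} preserve linking numbers and fix~$Q(0,0)$. The
first takes~$Q(\alpha,\beta)$ to~$Q(\beta,\alpha)$, and so flips exactly the falling pairs. The
second takes it to~$Q(\pi-\alpha,\pi-\beta)$, and so flips all pairs. Applying these symmetries
to~$R'\cup K'$ if necessary, we make all pairs kept. Then the two arrays are ordered in the
same way by each coordinate, and one more reparametrization gives~$K'=K$.

\smallskip
\emph{Now we locate the vertices of~$R'$.}
The diagram~$R'$ has~$n$ vertical edges. So each group of vertical strips includes a strip
containing no vertex of~$R'$ modulo~$\pi$. Pick meridians~$a_0<\ldots<a_n$ in such strips, one
for each group, and pick longitudes~$b_0<\ldots<b_n$ similarly. Let~$C$ and~$C'$ be
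corresponding components of~$R$ and~$R'$. Moving the point~$(a_k,b_l)$ within its two strips to
a point of the array does not affect linking numbers with~$C$ or~$C'$. Hence
$$\langle C',Q(a_k,b_l)\rangle=\langle C,Q(a_k,b_l)\rangle\quad\text{for all }k,l.$$
Take the alternating sum of these equalities over the corners of a cell
$\Delta=[a_{k-1};a_k]\times[b_{l-1};b_l]$. By~\eqref{lk-eq}, we get
\begin{equation}\label{cell-eq}
\sum_{s,t\in\{0,1\}}(-1)^{s+t}\sum_{v\in\Delta+(s\pi,t\pi)}C'(v)=\sum_{v\in\Delta}C(v).
\end{equation}

Each column of cells contains exactly one vertical edge of~$R$, and each row contains exactly
one horizontal edge. In particular, a cell contains at most one vertex of~$R$. By~\eqref{cell-eq},
for each vertex~$v\in C\cap\Delta$ there is a vertex~$v'$ of~$C'$ in some
translate~$\Delta+(s\pi,t\pi)$. Since~$|R'|=|R|$, these are all the vertices of~$R'$. Now
\eqref{cell-eq} gives $R'(v')=(-1)^{s+t}R(v)$.

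If~$\{u',v'\}$ is a vertical edge of~$R'$, then~$u$ and~$v$ lie in one column, so they form an
edge of~$R$. The vertices~$u'$ and~$v'$ have the same~$s$. The signs at the two ends are opposite
in both edges, so~$u'$ and~$v'$ also have the same~$t$. The same holds for horizontal edges.
Therefore~$(s,t)$ is constant on each component of~$R'$. If it took two different values, the
planar picture of~$R'$ would fall into two separate halves, and the link would be split.
So~$(s,t)$ is constant, and~$R'$ is combinatorially equivalent to~$R$ or~$-R$.
\end{proof}

\section{Simplification of annuli}\label{annuli-sec}

\begin{prop}\label{annuli-prop}
Let~$R$ be a diagram, and let~$K_+$ and~$K_-$ be links that are isotopic
in~$\mathbb S^3\smallsetminus\widehat R$. Suppose that~$K_\pm$ is $\xi_\pm$-Legendrian and consists of
unknots with~$\tb_\pm=-1$, each having non-zero linking number with another one. Then there is a
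diagram~$R'\cup K'$, with~$R'$ exchange equivalent to~$R$ and~$K'$ consisting of squares, whose
components have the same pairwise linking numbers as those of~$\widehat R\cup K_+$.
\end{prop}

Only linking numbers have to be controlled, so we can work with abstract annuli rather than
embedded ones. Let~$F$ be a disjoint union of annuli with oriented cores, and let~$\delta_+$
and~$\delta_-$ be properly embedded $1$-manifolds in~$F$ that meet transversely in the interior.
Their intersection points are called \emph{crossings}. The crossings cut~$\delta_\pm$ into
\emph{segments}, and~$\delta_+\cup\delta_-$ cuts~$F$ into \emph{regions}.

\begin{defi}
\emph{A net over a diagram~$R$} is such a triple~$(F,\delta_+,\delta_-)$ with a level assigned to
each region as its \emph{label}, subject to the following conditions.
\begin{itemize}
\item[(N1)]
The regions are simply connected. Their labels are pairwise distinct and contain no vertices of~$R$.
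\item[(N2)]
The labels on the two sides of a segment are a meridian and a longitude. Their common point is
called the \emph{node} of the segment. Distinct segments have distinct nodes.
\item[(N3)]
Each crossing has a rectangle whose positive corners are the nodes of the two segments
of~$\delta_+$ at this crossing, and whose negative corners are those of the two segments
of~$\delta_-$. This closed rectangle contains no other nodes and no vertices of~$R$.
\end{itemize}
\end{defi}

In a net, no segment is a closed curve, and no two crossings are joined by four segments.
Otherwise, by~(N1), the adjacent regions would complete these segments to a closed component
of~$F$. So the rectangles of distinct crossings have distinct sets of corners. It follows that
\begin{equation}\label{side-eq}
\text{the rectangles of two crossings never have the same top or the same bottom side,}
\end{equation}
since otherwise one of them would contain the other, contrary to~(N3).

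A generic oriented closed curve~$\gamma\subset F$ defines a cycle~$z(\gamma)$. It is the sum of the
nodes of the segments that~$\gamma$ crosses, with the plus sign when~$\gamma$ enters a region labeled
by a meridian and the minus sign otherwise. Choose a core~$\gamma_i$ in each annulus. The pairwise
linking numbers of the cycles~$z(\gamma_i)$ and the components of~$R$ are called \emph{the linking
numbers of the net}. They do not depend on the choice of cores. Indeed, pushing~$\gamma_i$ over a
crossing with rectangle~$r$ changes~$z(\gamma_i)$ by~$\pm\partial r$, which is unlinked with all the
other cycles by~(N3) and~\eqref{lk-eq}.

Nets come from rectangular diagrams of surfaces~\cite[Section~2]{DP17}. Such a diagram is a finite
collection~$\Pi$ of rectangles, any two of which intersect in a set of common corners (possibly
empty) or in a rectangle containing no corner of either. Each level is required to carry at most two
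corners that belong to only one rectangle. Every~$r\in\Pi$ gives a disc bounded
by~$\widehat{\partial r}$, called its \emph{tile}, and the tiles fit together into an embedded
surface~$\widehat\Pi$. A tile is tangent to~$\xi_-$ along its sides over the positive corners, and
to~$\xi_+$ along the other two~\cite[Lemma~1]{DP17}. Along each side, $\xi_+$ and~$\xi_-$ make a half
turn with respect to each other. Hence a boundary component of~$\widehat\Pi$ passes over~$-2\tb_+$
positive corners and~$-2\tb_-$ negative ones, where~$\tb_\pm$ is measured relative to the surface.
We use the following special case of~\cite[Theorem~1]{DP17}.

\begin{theo}\label{repr-th}
Let a compact surface with corners in~$\mathbb S^3$ have boundary~$\widehat X$, where~$X$ is a diagram.
Suppose that, relative to the surface, every boundary component has~$\tb_+<0$ and~$\tb_-<0$. Then the
surface is isotopic relative to its boundary to one of the form~$\widehat\Pi$.
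\end{theo}

\begin{lemm}\label{net-lem}
Under the hypotheses of Proposition~\ref{annuli-prop}, there is a net over~$R$ with the linking
numbers of~$\widehat R\cup K_+$ in which each annulus has exactly two endpoints of~$\delta_+$ on one
boundary circle and exactly two endpoints of~$\delta_-$ on the other.
\end{lemm}

\begin{proof}
By~(F3), we may assume that~$K_+=\widehat P$, where~$R\cup P$ is a diagram. Push each component
of~$K_-$ off itself along its Seifert framing, and make the resulting parallel copy
$\xi_-$-Legendrian by a $C^0$-small isotopy. The link~$K_-$ and its copy cobound disjoint annuli.

By Lemma~\ref{ft-lem}, some stabilizations of the copy and of~$\widehat P$ are $\xi_-$-Legendrian
isotopic in the complement of~$\widehat R$. Stabilize the copy in a thin tube, so that the annuli
survive. Stabilize~$P$ by type~I stabilizations, which preserve~$\tb_+$. Extend the Legendrian
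isotopy to a contact one, and let it carry~$K_-$ and the annuli. Then apply~(F3) to~$K_-$,
with~$X=R\cup P$.

We obtain a diagram~$R\cup P\cup M$ and disjoint annuli~$A_i$ missing~$\widehat R$, where~$A_i$ joins
the $i$th components~$\widehat P_i$ and~$\widehat M_i$ and induces their Seifert framings. We have
$\tb_+(P_i)=\tb_-(M_i)=-1$. By~(F1), the numbers~$\tb_-(P_i)$ and~$\tb_+(M_i)$ are negative as well.

To keep track of~$R$, attach a thin auxiliary annulus along each of its components. The sum of the
two relative numbers~$\tb_\pm$ of a component is at most~$-2$ by~(F1), so the framing can be chosen to
make both negative. Make the other boundary circles of these annuli rectangular by~(F3), and make their
relative numbers negative by~(F2). Apply Theorem~\ref{repr-th} to the union of all the annuli, and then
discard the auxiliary ones.

In each remaining tile, join the midpoints of the sides over the positive corners by an arc
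of~$\delta_+$, and the other two midpoints by an arc of~$\delta_-$, so that the two arcs cross once.
Rectangles with a common corner lie in opposite quadrants at it, so these arcs match up. Each region
is a disc neighborhood of one vertex of the tiling, and we label it by the level corresponding to that
vertex. Conditions (N1)--(N3) hold because the surface is embedded and the vertices of~$R$ are corners
of discarded rectangles. A core close to~$\widehat P_i$ defines the cycle~$P_i$, so the linking numbers
are as required. Finally, $\delta_+$ has~$-2\tb_+(P_i)=2$ endpoints on~$\widehat P_i$, and~$\delta_-$
has~$-2\tb_-(M_i)=2$ endpoints on~$\widehat M_i$.
\end{proof}

\emph{A bigon} of two transverse $1$-manifolds is an embedded disc bounded by one arc of each.

\begin{lemm}\label{bigon-lem}
Suppose that a region of a net over~$R$ is a bigon of~$\delta_+$ and~$\delta_-$. Remove it by pulling the
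two arcs apart. Then the new triple can be labeled so as to become a net, with the same linking
numbers, over a diagram exchange equivalent to~$R$.
\end{lemm}

\begin{proof}
By the symmetry between~$\theta$ and~$\varphi$, we may assume that the bigon is labeled by a
longitude~$\varphi_2$. Let~$(\theta_1,\varphi_2)$ and~$(\theta_2,\varphi_2)$ be the nodes of its sides
in~$\delta_-$ and~$\delta_+$, respectively. By~\eqref{side-eq}, the rectangles of its two crossings are
$$r=[\theta_1;\theta_2]\times[\varphi_1;\varphi_2],\qquad r'=[\theta_2;\theta_1]\times[\varphi_2;\varphi_3].$$
They have different sets of corners, so~$\varphi_1\ne\varphi_3$. By~(N3), we
have~$\varphi_3\notin(\varphi_1;\varphi_2)$. So we may regard these coordinates as real numbers
with $\varphi_1<\varphi_2<\varphi_3<\varphi_1+2\pi$.

Call the nodes and the vertices of~$R$ \emph{marked points}. Apart from the six nodes~$(\theta_i,\varphi_j)$,
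every marked point~$(\theta,\varphi)$ satisfies, by~(N3),
\begin{equation}\label{blocks-eq}
\varphi\in[\varphi_1;\varphi_2]\ \Rightarrow\ \theta\in(\theta_2;\theta_1),\qquad
\varphi\in[\varphi_2;\varphi_3]\ \Rightarrow\ \theta\in(\theta_1;\theta_2).
\end{equation}
We interchange these two blocks of longitudes. Namely, for~$\varphi\ne\varphi_2$, put
$$f(\varphi)=\begin{cases}
\varphi+(\varphi_3-\varphi_2),&\varphi\in[\varphi_1;\varphi_2),\\
\varphi-(\varphi_2-\varphi_1),&\varphi\in(\varphi_2;\varphi_3],\\
\varphi,&\text{otherwise}.
\end{cases}$$
This map is injective except that~$f(\varphi_1)=f(\varphi_3)$. Denote this common value by~$\varphi_*$.

When the bigon is removed, the region labeled~$\varphi_2$ disappears, and the two distinct regions
labeled~$\varphi_1$ and~$\varphi_3$ merge into one simply connected region. The six segments with
nodes~$(\theta_i,\varphi_j)$ are replaced by two. Apply~$f$ to all labels that are longitudes and to the
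$\varphi$-coordinates of the vertices of~$R$. Condition~(N1) clearly holds. The two new segments have
nodes~$(\theta_1,\varphi_*)$ and~$(\theta_2,\varphi_*)$. No other nodes are identified, by~\eqref{blocks-eq},
so~(N2) holds too.

To check~(N3), let~$s=[a;b]\times[c;d]$ be the rectangle of a surviving crossing. We show that
$s'=[a;b]\times[f(c);f(d)]$ is a rectangle containing no new marked points other than its corners.
If~$[c;d]$ contains none of~$\varphi_1,\varphi_2,\varphi_3$, this is clear, since~$f$ translates~$[c;d]$ and
sends no other longitude into the image.

Otherwise, the interval~$(a;b)$ contains neither~$\theta_1$ nor~$\theta_2$, as~$s$ would then contain
some~$(\theta_i,\varphi_j)$ that is not its corner. So~$[a;b]$ lies in~$[\theta_2;\theta_1]$ or
in~$[\theta_1;\theta_2]$. These cases are interchanged by~$(\theta,\varphi)\mapsto(-\theta,-\varphi)$, and we
consider the first. If~$c$ or~$d$ were in~$[\varphi_2;\varphi_3]$, the corresponding side of~$s$ would lie
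in~$r'$, and by~(N3) it would be a side of~$r'$. Comparing the signs of the corners, we see that it would
be the top side of both rectangles or the bottom side of both, contrary to~\eqref{side-eq}.
Thus~$c,d\notin[\varphi_2;\varphi_3]$. By~\eqref{blocks-eq}, every new marked point
with~$\theta\in[\theta_2;\theta_1]$ is the image of an old one with~$\varphi\notin[\varphi_2;\varphi_3]$. On the
complement of~$[\varphi_2;\varphi_3]$, the map~$f$ is injective and preserves the cyclic order. So such a point
lies in~$s'$ only if the old one lies in~$s$, that is, only if it is a corner. This proves~(N3).

It remains to follow~$R$ and the linking numbers. Choose the cores~$\gamma_i$ away from the bigon, so that
the cycles~$z(\gamma_i)$ are simply transformed by~$f$. The effect of~$f$ can be achieved by repeatedly
passing a longitude from~$[\varphi_1;\varphi_2)$ over a neighboring one from~$(\varphi_2;\varphi_3]$, and finally
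merging~$\varphi_1$ and~$\varphi_3$, which belong to the same annulus. By~\eqref{blocks-eq}, the marked points
on the two passing longitudes have~$\theta\in[\theta_2;\theta_1]$ and~$\theta\in[\theta_1;\theta_2]$, respectively.
Hence~$R$ undergoes only exchange moves. Two different cycles of our collection share no meridian. So,
when a longitude of one passes a longitude of the other, the first cycle changes by boundaries of thin
rectangles containing no points of the second. By~\eqref{lk-eq}, their linking number is preserved.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{annuli-prop}]
Start with the net from Lemma~\ref{net-lem} and apply Lemma~\ref{bigon-lem} as long as possible. Each step
removes two crossings and leaves~$\partial F$ untouched. We arrive at a net over a diagram~$R'$, exchange
equivalent to~$R$, in which no region is a bigon. Then~$\delta_+$ and~$\delta_-$ have no bigons at all, and
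none of their components bounds a disc. Indeed, an innermost disc of either kind would be a region, and no
segment is a closed curve.

In each annulus choose a generic embedded core~$\gamma_i$ with the fewest intersections
with~$\delta_+\cup\delta_-$. Suppose that~$\gamma_i$ forms a bigon with~$\delta_+$ or~$\delta_-$. Take an innermost
one, and suppose it is formed with~$\delta_-$, the other case being symmetric. A component of~$\delta_+$ inside
it cannot be closed, and it cannot have both ends on the same side. So it runs from one side to the other.
Pushing~$\gamma_i$ across the bigon therefore reduces the number of intersections, a contradiction.

By the bigon criterion~\cite[Section~1.2]{FM}, the core~$\gamma_i$ has the least possible number of
intersections with each of~$\delta_+$ and~$\delta_-$ separately. Comparing it with the two boundary circles, we
see that it meets each of them at most twice. Hence~$z(\gamma_i)$ is a sum of at most four signed points. It is
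not zero, since it has a non-zero linking number, so it is a square. By~(N1), these squares form a
diagram~$R'\cup K'$ together with~$R'$, and this diagram has the required linking numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exchange-th}]
The numbers~$\tb_\pm$ of corresponding components of~$R_1$ and~$R_2$ agree, so~$|R_1|=|R_2|$ by~(F1).
Take~$K$ from Proposition~\ref{probe-prop} applied to~$R_1$. Extend the two Legendrian isotopies to ambient
contact isotopies. They carry~$\widehat K$ to links~$K_+$ and~$K_-$ in the complement of~$\widehat R_2$,
where~$K_\pm$ consists of $\xi_\pm$-Legendrian unknots with~$\tb_\pm=-1$. The two isotopies induce the same
morphism, so~$K_+$ and~$K_-$ are isotopic in this complement.

Proposition~\ref{annuli-prop} gives a diagram~$R'\cup K'$ with the linking numbers of~$R_1\cup K$, in which~$R'$
is exchange equivalent to~$R_2$ and~$K'$ consists of squares. By Proposition~\ref{probe-prop}, the diagram~$R'$
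is combinatorially equivalent to one from~$\Sigma(R_1)$.
\end{proof}

\section{The algorithm}\label{algorithm-sec}

We now prove Theorem~\ref{main-th}. In this section, `Legendrian' means `$\xi_+$-Legendrian'. The first two steps
reduce the problem to non-split links and get rid of the eight symmetries.

\subsection*{Step 1}
Partition the components of each of~$\widehat R_1$ and~$\widehat R_2$ into maximal non-split sublinks. This is done
by the classical algorithm for finding essential spheres~\cite{JT}. If the two partitions of the set of component
numbers differ, answer `No'. Otherwise, run the remaining steps on each pair of corresponding sublinks, and answer
`Yes' exactly when all the answers are `Yes'. This is justified by the following well-known fact.

\begin{lemm}
Let $L_i=L_i'\cup L_i''$, $i=1,2$, be Legendrian links in which~$L_i'$ is separated from~$L_i''$ by a sphere.
If~$L_1'$ is equivalent to~$L_2'$ and~$L_1''$ is equivalent to~$L_2''$, then~$L_1$ is equivalent to~$L_2$.
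\end{lemm}

\begin{proof}
By Giroux's flexibility theorem and Eliashberg's uniqueness theorem for tight balls~\cite{eli,Ge}, we may assume
that both spheres are the equator~$\operatorname{Re}z_1=0$ and that~$L_1',L_2'$ lie in the
hemisphere~$\operatorname{Re}z_1>0$. The flow of the contact field~$(1-z_1^2,-z_1z_2)$ maps this hemisphere into
itself, and it eventually carries there any compact set missing~$(-1,0)$. A generic Legendrian isotopy from~$L_1'$
to~$L_2'$ misses that point, so the flow turns it into one inside the hemisphere. The same applies to~$L_1''$
and~$L_2''$ in the other hemisphere.
\end{proof}

\subsection*{Step 2}
Fix once and for all a Legendrian knot~$W$ with non-zero rotation number whose topological type is not
invertible~\cite{tro}. Fix also a copy of~$W$ in a small ball of the standard neighborhood of a Legendrian knot,
disjoint from the core and linking it once. Add this pattern to the first component of each of the two links, as a
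new last component. Denote diagrams of the resulting links again by~$R_1$ and~$R_2$.

This is a Legendrian satellite operation, so it is performed on fronts and is well defined on Legendrian
types~\cite{NTr}. It is undone by deleting the last component. Hence the answer does not change. The new links are
non-split and have a knotted component.

\subsection*{Step 3}
Use Theorem~\ref{gen-th} to decide whether~$\widehat R_1$ and~$\widehat R_2$ are isotopic. If they are not, answer
`No'. Otherwise, compute the diagrams~$R_1'$ and~$R_2'$ of Proposition~\ref{stab-prop}. By~(F2), we
have~$\mathscr L_+(R_i')=\mathscr L_+(R_i)$.

\subsection*{Step 4}
List the finitely many combinatorial types of diagrams exchange equivalent to~$R_2'$. Answer `Yes' if the list
contains a diagram from~$\Sigma(R_1')$, and `No' otherwise.

\begin{lemm}
The answer at Step~4 is `Yes' if and only if~$\mathscr L_+(R_1')=\mathscr L_+(R_2')$.
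\end{lemm}

\begin{proof}
A $\xi_+$-Legendrian isotopy from~$\widehat R_1'$ to~$\widehat R_2'$ induces a morphism, which is also
$\xi_-$-Legendrian by the choice of~$R_1'$ and~$R_2'$. So, if such an isotopy exists, the answer is `Yes' by
Theorem~\ref{exchange-th}.

Conversely, suppose that the answer is `Yes'. Then~$\widehat R_2'$ is Legendrian isotopic
to~$\pm\sigma(\widehat R_1')$, where~$\sigma$ is one of the four isometries generated
by~$(z_1,z_2)\mapsto(z_2,z_1)$ and complex conjugation. All four preserve~$\xi_+$ and the orientation
of~$\mathbb S^3$. The last components of both links have the Legendrian type of~$W$. As~$W$ is not invertible, the
sign is plus. The two isometries involving conjugation reverse the coorientation of~$\xi_+$, and hence negate rotation
numbers, so they are excluded. Thus~$\sigma$ belongs to~$\mathrm U(2)$, which is a connected group of
contactomorphisms. Therefore~$\mathscr L_+(R_1')=\mathscr L_+(R_2')$.
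\end{proof}

\section{Generators of the symmetry group}\label{generators-sec}

It remains to prove Theorem~\ref{gen-th}. The exterior of a non-split link with a knotted component is irreducible, has
incompressible boundary, and is not~$\mathbb T^2\times[0;1]$. We use the following results about it.

\begin{itemize}
\item[(T1)]
Its JSJ-tori are unique up to isotopy and cut it into Seifert fibered and hyperbolic pieces. The tori and the Seifert
fibrations can be constructed algorithmically~\cite{JT,mat}.
\item[(T2)]
It is decidable whether two Haken manifolds with boundary patterns are homeomorphic by a homeomorphism taking one
pattern to the other~\cite[Theorem~6.1.6]{mat}.
\item[(T3)]
The mapping class group of a hyperbolic piece is finite, and homeomorphisms representing its elements can be
computed~\cite[Theorem~8.1]{lac}.
\item[(T4)]
A homeomorphism of a Seifert piece that is the identity on the boundary is isotopic, relative to the boundary, to a
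fiber-preserving one. If the base~$B$ is orientable, then those inducing the identity on~$B$ are generated up to isotopy
by twists in the fiber direction along vertical tori lying over generators of~$H_1(B)$; see~\cite[\S25]{joh}.
\end{itemize}

By~(T2), one can decide whether a given homeomorphism~$u:\partial X\to\partial X'$ between the boundaries of two pieces
extends over the pieces. Indeed, choose a trivalent graph~$\Gamma\subset\partial X$ such that all homeomorphisms
of~$\partial X$ preserving~$\Gamma$ are isotopic to the identity, and compare~$(X,\Gamma)$ with~$(X',u(\Gamma))$. (Such rigid
patterns are also used in~\cite{DP26}.) When an extension exists, a search through simplicial maps of subdivisions finds one.

\begin{proof}[Proof of Theorem~\ref{gen-th}]
Let~$\mathscr T_i$ be the union of the boundary tori and the JSJ-tori of the exterior of~$L_i$. It cuts~$\mathbb S^3$ into
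the pieces and the tubes around the components of~$L_i$. Every morphism is represented by a homeomorphism
taking~$\mathscr T_1$ to~$\mathscr T_2$.

A torus in~$\mathbb S^3$ has a homology basis that is canonical up to order and signs. It consists of the primitive classes
that vanish in the homology of one side or of the other. So the restriction of our homeomorphism to~$\mathscr T_1$ belongs,
up to isotopy, to an explicit finite list of maps~$u:\mathscr T_1\to\mathscr T_2$. For each~$u$ we decide whether it extends
to a representative of a morphism, and if it does, we construct one extension. Over the tubes this is a condition on the
action of~$u$ in homology, and over the pieces it is the extension problem solved above. This decides whether the links are
isotopic and yields~$g_0$.

The same procedure with~$L_2=L_1$ yields representatives of all cosets of the subgroup~$G\subset\Sym(L_1)$ formed by the
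classes of homeomorphisms that are the identity on~$\mathscr T_1$. Such a homeomorphism preserves every piece, and it can be
assumed to be the identity on the tubes. So, to generate~$G$, it suffices to generate for each piece~$X$ the mapping class
group of~$X$ relative to~$\partial X$.

Let~$X$ be hyperbolic. By~(T3), we can list the mapping classes of~$X$ whose restrictions to~$\partial X$ are isotopic to the
identity, and represent them by homeomorphisms that are the identity on~$\partial X$. Two such representatives of one class
differ by twists in a collar of~$\partial X$. So it is enough to add two twists along each boundary torus.

Let~$X$ be Seifert fibered. Since~$X\subset\mathbb S^3$, it contains no Klein bottle and no non-separating torus, and~$H_1(X)$
is torsion-free. Hence the base~$B$ is planar, and the exceptional fibers have pairwise coprime multiplicities. A
fiber-preserving homeomorphism that is the identity on~$\partial X$ therefore induces a homeomorphism of~$B$
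fixing~$\partial B$ and every cone point. The group of isotopy classes of such homeomorphisms of~$B$ has a standard finite
generating set of Dehn twists~\cite[Chapters~4 and~9]{FM}, and each of them lifts to a twist along a vertical torus.
By~(T4), these lifts, together with the twists in the fiber direction along the boundary tori, generate the required group.
\end{proof}

\end{document}
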